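\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bC}{\mathbf C}\newcommand{\bL}{\mathbf L}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bn}{\mathbf n}\newcommand{\bxi}{\bm\xi}
\newcommand{\bet}{\bm\eta}\newcommand{\bmu}{\bm\mu}
\newcommand{\bsig}{\bm\sigma}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}[1]{\medskip\textit{Ad #1}:)\ }

\begin{document}
\title{A trace formula for coupled spin-orbit motion that is uniform in the spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Pletyukhov, Amann, Mehta and Brack (PAMB) \cite{plet} proposed a trace
formula built on periodic orbits along which a classical spin acts back on
the orbital motion. Bolte, Glaser and Keppeler (BGK) \cite{bgk} objected
that it requires $S\to\infty$ at fixed $\hbar S$. In their Reply
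\cite{reply}, PAMB expected it to remain useful at finite $S$, but left the
necessary renormalization open. We show ($i$) that with the spin length
$\hbar(S+1/2)$ the formula is the first term of a complete expansion in
$\hbar$, with errors uniform from $S=0$ to $S\sim1/\hbar$; ($ii$) that after
division by its own value at $S=0$ it gives the spin modulation factor to
one more order in $\hbar$ than the formula of Bolte and Keppeler (BK)
\cite{boke}, even for $S=1/2$; ($iii$) that on orbits with no net spin
rotation it fails for $\hbar S^2\ll1$ and must be replaced by an integral
over the Bloch sphere; and ($iv$) that at finite spin its threshold of
validity in the coupling strength is $\kappa\sim\hbar^{-1/2}$.

The two ends of the range of $S$ have been treated separately before. Fixed
spin is covered at leading order by \cite{boke} and its extensions
\cite{blat}, and fixed $\hbar S>0$ by \cite{gu}. Zaitsev \cite{oleg}
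recovered the BK factor from the coupled orbits, using the shift
$S\to S+1/2$ known for pure spin systems \cite{ston}. The closest work is
that of Pletyukhov and Zaitsev \cite{pz}. They noticed that the spin path
integral is exactly an SU(2) character and argued from this, formally and
without error bounds, that large $S$ is not needed. We use the same
character, but in a finite-dimensional integral obtained by letting the spin
move on the group, as in \cite{schu,gu}. Gat, Lein and Teufel \cite{glt}
found that the coupled flow sharpens Egorov's theorem at spin $1/2$, and
Ceki\'c and Lefeuvre \cite{cl} developed a pseudodifferential calculus that
is uniform in the representation. We know of no earlier trace formula with
this uniformity.

We consider
\begin{equation}
\hat H=\hat H_0+\hbar\,\hat{\mathbf s}\cdot\hat\bC ,\qquad
j=S+\tfrac12,\qquad \lambda=\hbar j ,
\end{equation}
where $\hat H_0$ and $\hat\bC$ are the Weyl quantizations of smooth real
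functions of $z=(q,p)\in\mathbb R^{2d}$. We assume that $H_0\ge0$, that
$1+H_0$ is an order function \cite{ds} tending to infinity, and that all
derivatives (of order $\ge0$) of $H_0$ and $\bC$ are $O(1+H_0)$ and
$O((1+H_0)^{1-\delta_0})$, respectively, with $\delta_0>0$. The Rashba dot
of \cite{plet} is an example. Until point $iv$, $\bC$ is fixed. Up to a
factor $\hbar$, the smoothed oscillating density of states is
\begin{equation}
g_S(E)=\frac1{2\pi}\int dt\,w(t)\,e^{iEt/\hbar}\,
\Tr\big[f(\hat H)\,e^{-it\hat H/\hbar}\big].
\label{g}
\end{equation}
Here $w$ and $f$ are smooth and compactly supported, $w=0$ near $t=0$, and
$f=1$ near $E$. The coupled flow on $\mathbb R^{2d}\times S^2$ is
\begin{equation}
\dot q=\partial_p\cH,\quad \dot p=-\partial_q\cH,\quad
\dot\bn=\bC\times\bn,\qquad \cH=H_0+\bL\cdot\bC,\quad \bL=\lambda\bn .
\label{eom}
\end{equation}
Along a trajectory, $u(t)\in\mathrm{SU}(2)$ solves
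$\dot u=-\frac i2(\bsig\cdot\bC)u$ with $u(0)=1$, and $R(t)$ is the
corresponding rotation, so that $\bL(t)=R(t)\bL(0)$. A periodic orbit has
period $T$, primitive period $T^\#$ and linearized Poincar\'e map $P$ on the
energy shell. It is nondegenerate if $\det(1-P)\ne0$. Its spin angle
$\theta\in[0,2\pi]$ is given by $\tr u(T)=2\cos(\theta/2)$. We put
\begin{equation}
A=\frac{T^\#}{2\pi|\det(1-P)|^{1/2}},\qquad
W=\oint p\cdot dq-\lambda\Omega ,
\label{AW}
\end{equation}
where $\Omega$ is the solid angle enclosed by $\bn(t)$. The ambiguity $4\pi$
of $\Omega$ does not affect $e^{iW/\hbar}$.

We call $\lambda\ge0$ \emph{regular} if $E$ is not a critical value of $\cH$
and all periodic orbits of (\ref{eom}) with energy $E$ and
$T\in\operatorname{supp}w$ are nondegenerate. At $\lambda=0$ the matrix $P$
is block triangular, and over an orbit $\gamma$ of $H_0$
\begin{equation}
\det(1-P)=4\sin^2(\theta/2)\,\det(1-P_\gamma).
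\label{det0}
\end{equation}
Thus $\lambda=0$ is regular when Gutzwiller's conditions hold for $H_0$ and
no spin angle equals $0$ or $2\pi$.

\Ad{i} \emph{Let $I\subset[0,\infty)$ be a compact set of regular values,
which may contain $0$. For every $N$, uniformly in all $S$ with
$\lambda\in I$,
\begin{equation}
g_S(E)=\sum_{po}A_{po}\,e^{iW_{po}/\hbar-i\pi\sigma_{po}/2}
\Big[w(T_{po})+\sum_{k=1}^{N-1}\hbar^kc_{k,po}(\lambda)\Big]+O(\hbar^N).
\label{main}
\end{equation}
The sum runs over the periodic orbits of (\ref{eom}) at energy $E$. The
integers $\sigma_{po}$ are locally constant in $\lambda$, and the $c_{k,po}$
are smooth in $\lambda$, including at $\lambda=0$.}

The proof has three steps.

\emph{Step 1: an integral in which the spin is a parameter.}
Let $\lambda\le\Lambda$. Take a compactly supported $b(z)$ that equals $1$
near every $z$ for which $\cH\in\operatorname{supp}f$ with some
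$|\bL|\le\Lambda$. The functional calculus \cite{ds} gives
$f(\hat H)(1-\hat b)=O(\hbar^\infty)$ in trace norm. This is uniform in $S$,
because the estimates involve only operator norms of the matrix symbol and
the dimension $2S+1\le2\Lambda/\hbar$. Since the Fourier transform of $w$
decays rapidly, we may then replace $f(\hat H)$ by $\hat b$ in (\ref{g}).

On $L^2(\mathbb R^d\times\mathrm{SU}(2))$ let $\hat\bL$ be $\hbar$ times the
generators of left translations, and put
$\hat\cH=\hat H_0+\hat\bL\cdot\hat\bC$. On each spin-$S$ representation this
scalar operator acts as $\hat H$. Its symbol is $\cH$, and its flow is
(\ref{eom}) together with the equation for $u$. Its subprincipal symbol
vanishes, because translations preserve the Haar measure. Let
$U=e^{-it\hat\cH/\hbar}\,\hat b\,f_1(\hat\bL^2)$, with a cutoff $f_1$ equal
to $1$ near $[0,\Lambda^2]$. As $U$ commutes with right translations, it is
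a superposition of left translations with weight $U(u,1)$. Its trace for
spin $S$ is therefore exactly
\begin{equation}
\int du\;\chi_S(u)\,\Tr_qU(u,1),
\label{char}
\end{equation}
where $\chi_S$ is the character and $\Tr_q$ the orbital trace.

We cover the group by the two charts $u=\epsilon\,e^{-i\bsig\cdot\bX/2}$,
with $\epsilon=\pm1$ and $|\bX|<2\pi$. In them $du=D^2d^3X$, where
$D=2\sin(|\bX|/2)/|\bX|$. The character formulae of Weyl and Kirillov read
\begin{equation}
\epsilon^{2S}D\,\chi_S=\frac{2\sin(j|\bX|)}{|\bX|}
=(2S+1)\big\langle e^{-i\lambda\bn\cdot\bX/\hbar}\big\rangle ,
\label{kir}
\end{equation}
where $\langle\cdot\rangle$ is the average over $\bn\in S^2$.

For $U$ we use the standard description of a scalar propagator with zero
subprincipal symbol \cite{fio}. Denote the initial canonical coordinates by
$(q',\bY;p',\bet)$, with $\bY=0$ at the identity, and the final ones by
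$(q,\bX;p,\bxi)$. Where the flow has a generating function
$\phi(t,q,\bX,p',\bet)$, the half-density kernel is, up to
$O(\hbar^\infty)$,
\begin{equation}
(2\pi\hbar)^{-d-3}\int dp'\,d\bet\;a\,
e^{i(\phi-q'\cdot p'-\bY\cdot\bet)/\hbar},\qquad
a\sim a_0+\hbar a_1+\dots
\label{fio}
\end{equation}
The stationary value of the phase is Hamilton's principal function. Apart
from cutoffs, $a_0$ is a power of $i$ times
$|\det\partial(q',\bY)/\partial(q,\bX)|^{1/2}$.

Such a $\phi$ always exists locally after a shear
$(p',\bet)\to(p',\bet)-c\,(q',\bY)$ with generic real $c$. Indeed, for the
upper blocks $M_1,M_2$ of a symplectic matrix, the polynomial
$\det(M_1+cM_2)$ is nonzero at $c=i$. The shear in $q'$ can be made by a
conjugation, and that in $\bY$ is invisible at $\bY=0$, so neither changes
(\ref{char}).

The kernel $U(u,1)$ is (\ref{fio}) at $\bY=0$, divided by $D$. All factors
$D$ now cancel in (\ref{char}). After a partition of unity, $g_S$ is, up to
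a uniform $O(\hbar^\infty)$, a finite sum of integrals
\begin{equation}
\frac{\epsilon^{2S}(2S+1)}{2\pi(2\pi\hbar)^{d+3}}
\Big\langle\int dt\,dq\,dp'\,d\bX\,d\bet\;w\,a\,
e^{i(\Psi_0-\lambda\bn\cdot\bX)/\hbar}\Big\rangle,
\qquad \Psi_0=Et+\phi-q\cdot p' .
\label{master}
\end{equation}
Neither $\Psi_0$ nor $a$ depends on $S$. Writing $2S+1=2\lambda/\hbar$, we
may treat $\lambda$ as a real parameter independent of $\hbar$.

We also need the relation of $\bxi$ to the initial and final spins $\bL'$
and $\bL$. Let $R_{\bX}$ be the rotation by $|\bX|$ about $\bX$, and put
$B=\int_0^1R_{s\bX}\,ds$. This matrix fixes $\bX$ and is invertible for
$|\bX|<2\pi$. From $du\,u^{-1}=-\frac i2\bsig\cdot B\,d\bX$ we get
$\bxi=B^{\mathsf T}\bL$. At $\bY=0$ we have $\bet=\bL'$ and
$\bL=R_{\bX}\bL'$, so that
\begin{equation}
\bxi=B\bL',\qquad \bX\times\bxi=\bL-\bL' .
\label{xi}
\end{equation}

\emph{Step 2: $\lambda$ bounded away from zero.}
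The gradient of the phase in (\ref{master}) with respect to
$(t,q,p',\bX,\bet,\bn)$ is
\begin{equation}
\big(E-\cH,\;\;p-p',\;\;q'-q,\;\;\bxi-\lambda\bn,\;\;\bY,\;\;
-\lambda\bX_\perp\big),
\label{grad}
\end{equation}
where $\perp$ refers to $\bn$. By (\ref{xi}) it vanishes exactly when
$\bY=0$, $\cH=E$, $z=z'$ and $\bL=\bL'=\lambda\bn$. The critical set thus
consists of the periodic orbits of (\ref{eom}). We parametrize each of them
by the time $\tau$ along it.

For $\epsilon=1$ the critical value is
$\oint p\cdot dq+\lambda(\int\bn\cdot\bC\,dt-\bn\cdot\bX)$. The spinor
polarized along $\bn$ acquires the phase $-\bn\cdot\bX/2$, which is the sum
of its dynamical phase $-\frac12\int\bn\cdot\bC\,dt$ and its geometric phase
$-\Omega/2$ \cite{aa}. The critical value is therefore $W$. For
$\epsilon=-1$ it is $W+2\pi\lambda$, and the extra factor
$(-1)^{2S}e^{2\pi ij}=-1$ does not depend on $S$.

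To find the amplitude, write the adjugate of a singular matrix with right
and left null vectors $v$ and $v^*$ as $\Delta\,vv^*$. For our Hessian we
take $v=d/d\tau$ and $v^*=v^{\mathsf T}$. Stationary phase transverse to the
critical curve then produces the measure $|\Delta|^{-1/2}d\tau$. Under row
and column operations $\Delta$ changes like a determinant, provided the null
vectors are carried along. We reduce the differential of (\ref{grad}) as
follows.

(a) Pass from the columns $(\delta q,\delta\bX)$ to $(\delta q',\delta\bY)$.
This extracts a factor $|a_0|^2$. The rows $\delta\bY$ then remove the
columns $\delta\bY$.

(b) Rotate the last two rows into $\delta(\lambda\bX\times\bn)$ and add
$\bX\times\delta(\bxi-\lambda\bn)$. By (\ref{xi}) they become
$\delta(\bL-\bL')$.

(c) Now $\delta\bn$ occurs only in the rows
$\delta\bxi_\perp-\lambda\,\delta\bn$. Removing these rows and columns
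extracts a factor $\lambda^2$.

(d) We have $\bn\cdot\delta\bxi=\bn\cdot\delta\bL'$, since each
$R_{s\bX}\bn$ is a unit vector that equals $\bn$ at the critical point. This
row removes the radial variation of $\bL'$.

What remains is the differential of $(\cH,Z-Z')$ with respect to $(t,Z')$,
where $Z=(z,\bL)$ and $|\bL|=\lambda$:
\begin{equation}
\begin{pmatrix}0&d\cH\\ \dot Z&M-1\end{pmatrix}.
\label{gutz}
\end{equation}
Here $M$ is the full monodromy matrix. The right null vector has become
$(0,\dot Z)$. To follow the left one, use $\dot\bn=\bC\times\bn$ and
$\dot\bX=\bC\times\bX$ along the critical curve. Contracting $v$ with the
differential of (\ref{grad}) at $\delta\bY=0$ gives
\[
\partial_z\cH\cdot\delta(z-z')+\bC\cdot\big[\bX\times\delta(\bxi-\lambda\bn)
+\delta(\lambda\bX\times\bn)\big]=d\cH\cdot\delta(Z-Z').
\]
The left null vector is therefore $(0,d\cH)$. Now use $\tau$, $\cH$ and
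coordinates on a Poincar\'e section. Deleting from (\ref{gutz}) the column
$\tau$ and the energy row of $Z-Z'$ leaves the determinant $\pm\det(1-P)$.
Hence
\begin{equation}
|\Delta|=|a_0|^2\,\lambda^2\,|\det(1-P)| .
\label{Delta}
\end{equation}

There are $2d+8$ transverse variables, so the constants combine to
\[
\frac{2\lambda/\hbar}{4\pi}\;
\frac{(2\pi\hbar)^{d+4}}{2\pi(2\pi\hbar)^{d+3}}\;\frac1\lambda=\frac1{2\pi}.
\]
The signature of the Hessian is even, so the remaining phase is a power of
$i$. It is the same in overlapping charts, because a cutoff supported in the
overlap can be evaluated in either. This defines $\sigma_{po}$. The $\tau$
integral gives $T^\#$. Stationary phase with parameters \cite{hor} now
yields (\ref{main}) on compact sets of regular $\lambda>0$.

\emph{Step 3: small $\lambda$.}
Since (\ref{Delta}) vanishes at $\lambda=0$, the integral over $\bn$ must
now be kept out of the stationary-phase evaluation. By (\ref{xi}), the
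critical points of $\Psi_0$ have $\bL=0$ and form the periodic orbits
$\gamma$ of $H_0$. For $\lambda\le\lambda_0$, with $\lambda_0$ small but
independent of $\hbar$, only their neighborhoods contribute. We write
$g_{S,\gamma}$ for the term obtained by restricting $b$ and $w$ to small
neighborhoods of $\gamma$ and of its period.

A null vector of the Hessian of $\Psi_0$ has $\delta\bY=0$ and
$B\,\delta\bL'=0$. It is thus a null vector of the spinless version of
(\ref{gutz}), and so is tangent to $\gamma$ if $\gamma$ is nondegenerate.
Choose locally a function $\tau(q,p')$ that increases at unit rate along
$\gamma$. \emph{At fixed $\tau$, the phase $\Psi_0$ has a nondegenerate
critical point, whatever the value of $\theta$.} This persists under small
perturbations of the phase that depend on $\bX$. The perturbed critical
point satisfies $\bY=0$, $\cH=E$ and
$z-z'=\beta\,(-\partial_{p}\tau,\partial_q\tau)$, with a Lagrange multiplier
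$\beta$. If in addition $\bL=\bL'$, energy conservation gives
\begin{equation}
0=\cH(z,\bL)-\cH(z',\bL)=\beta\,[1+O(\lambda)] .
\label{beta}
\end{equation}
In that case $\beta=0$ and the trajectory is periodic.

If $\lambda=0$ is regular, then $0<\theta<2\pi$. We may take $\epsilon=1$,
and $|\bX|$ is smooth near $\gamma$. The middle expression in (\ref{kir})
gives
\begin{equation}
g_{S,\gamma}=F(\lambda)-F(-\lambda),\qquad
F(\mu)=\frac{i}{2\pi(2\pi\hbar)^{d+3}}\int dt\,dq\,dp'\,d\bX\,d\bet\;
\frac{w\,a}{|\bX|}\,e^{i(\Psi_0-\mu|\bX|)/\hbar}.
\label{F}
\end{equation}
Stationarity in $\bX$ means $\bL=\bL'=\mu\bX/|\bX|$, so (\ref{beta})
applies. The critical points form a family of periodic orbits $\gamma_\mu$
that is smooth for $|\mu|\le\lambda_0$. The critical value $W(\mu)$ does not
depend on $\tau$, and $W'(\mu)=-\theta(\mu)$. Hence $e^{-iW/\hbar}F$ has an
expansion in $\hbar$ with smooth coefficients and uniform remainders on the
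whole interval $|\mu|\le\lambda_0$.

The orbits $\gamma_{\pm\lambda}$ are the two periodic orbits of (\ref{eom})
near $\gamma$. The two terms in (\ref{F}) are exactly the contributions of
the stationary points $\bn=\pm\bX/|\bX|$ of the sphere integral. At each
fixed $\lambda>0$, Step 2 therefore identifies their coefficients with those
in (\ref{main}). This completes the proof.

The proof shows why $\hbar$-dependent terms may be kept in the equations of
motion, which was the step disputed by BGK. They enter only through
$\lambda$, and the expansion is uniform in $\lambda$. Expanding $W$ about
$\lambda=\hbar S$ produces the additional phase $\frac12dW/d\lambda$, with
an error $O(\hbar)$. This is the Solari-Kochetov phase used in
\cite{oleg,pz}.

\Ad{ii} At fixed $S$, the leading term of (\ref{main}) has an error of the
same order $\hbar$ as the BK formula. One more order is gained by a
normalization. From now on $\gamma$ is a nondegenerate periodic orbit of
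$H_0$ with Maslov index $\sigma_\gamma$, and $w=1$ near its period. We define
the exact modulation factor by $\cM_S=g_{S,\gamma}/g_{0,\gamma}$. For
$0<\theta<2\pi$, let $A(\mu)$ be the amplitude (\ref{AW}) of $\gamma_\mu$,
and put
\begin{equation}
G(\lambda)=i\,e^{-i\pi\sigma_\gamma/2}
\big[A(\lambda)\,e^{iW(\lambda)/\hbar}-A(-\lambda)\,e^{iW(-\lambda)/\hbar}\big].
\label{G}
\end{equation}
\emph{Uniformly for $\lambda\le\lambda_0$,
\begin{equation}
g_{S,\gamma}=G(\hbar j)+O(\hbar),\qquad
\cM_S=\frac{G(\hbar j)}{G(\hbar/2)}+O(\hbar^2j).
\label{ren}
\end{equation}}

The leading coefficient of $F(\mu)$ is smooth, and for $\mu\ne0$ it is
$A(\mu)$ times a power of $i$. That power is therefore the same for both
signs of $\mu$. At $S=0$, Eq.~(\ref{F}) must reproduce Gutzwiller's spinless
term. With (\ref{det0}) and $W'=-\theta$, this fixes the constant as in
(\ref{G}) and gives the first estimate. The relative corrections to the two
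terms are
\[
1+\hbar c_1(\pm\lambda)+O(\hbar^2)=1+\hbar c_1(0)+O(\hbar\lambda),
\]
because both come from one smooth function $c_1(\mu)$. Hence
$g_{S,\gamma}=[1+\hbar c_1(0)]\,G(\lambda)+O(\hbar\lambda)$. We divide by
the same equation at $S=0$, where $|G(\hbar/2)|$ is bounded below, and
obtain the second estimate.

Equation (\ref{ren}) provides the renormalization asked for in
\cite{plet,reply}. Let $\chi_S(\theta)=\sin(j\theta)/\sin(\theta/2)$ be the
BK factor. At fixed $S$, Taylor expansion shows that $G(\hbar j)$ is an
$S$-independent multiple of
\[
\big(1+\tfrac{i\hbar}2j^2W''\big)\sin j\theta
+i\hbar j\,\frac{A'}A\cos j\theta+O(\hbar^2),
\]
with all derivatives taken at $\mu=0$. Since $j^2-\frac14=S(S+1)$, we find
\begin{equation}
\cM_S=\chi_S(\theta)+i\hbar\Big[\tfrac12S(S+1)\,W''\chi_S(\theta)
+\frac{A'}A\,\frac{d\chi_S}{d\theta}\Big]+O(\hbar^2).
\label{corr}
\end{equation}
\emph{The whole first correction to the BK factor is thus given by the
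classical back reaction of the spin, also for $S=1/2$.} For growing $S$,
Eq.~(\ref{ren}) gives
$\cM_S=e^{i\hbar j^2W''/2}\chi_S+O(\hbar j+\hbar^2j^3)$. If $W''\ne0$, the
BK formula therefore breaks down already at $S\sim\hbar^{-1/2}$, while
$\hbar S$ still tends to zero.

\Ad{iii} The amplitudes in (\ref{G}) diverge as $\theta$ approaches $0$ or
$2\pi$. To cover all $\theta$, we apply Step 3 to the phase
$\Psi_0-\bmu\cdot\bX$, with a small vector $\bmu$. Let $\Phi(\tau,\bmu)$ be
its critical value at fixed $\tau$. Stationary phase in the other $2d+6$
variables turns (\ref{master}) into
\begin{equation}
g_{S,\gamma}=\epsilon^{2S}(2S+1)\int d\tau\,
\big\langle\tilde a(\tau,\lambda\bn;\hbar)\,
e^{i\Phi(\tau,\lambda\bn)/\hbar}\big\rangle+O(\hbar^\infty),
\label{unif}
\end{equation}
uniformly for $\lambda\le\lambda_0$. Here $\tau$ runs over the finitely many
arcs of the partition of unity. The amplitude $\tilde a$ does not depend on
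$S$, and it has an expansion in $\hbar$ with smooth coefficients.

Suppose now that $u(T)=\epsilon=\pm1$ on $\gamma$. Then $\bL(t)=R(t)\bmu$ is
periodic for every $\bmu$. Let $\delta z(t)$ and $\delta T$ be the changes
of the closed orbit at fixed $E$, to first order in $\bmu$, and define a
$3\times3$ matrix $Q$ by
\begin{equation}
Q\bmu=-\int_0^TR(t)^{-1}(\delta z\cdot\nabla)\bC\,dt-\bC(z(0))\,\delta T .
\label{Q}
\end{equation}
The freedom to add $\dot z$ to $\delta z$ does not matter, since
$R^{-1}\dot\bC=\frac d{dt}(R^{-1}\bC)$.

\emph{The matrix $Q$ is symmetric, and uniformly for $\lambda\le\lambda_0$,
\begin{equation}
\cM_S=\epsilon^{2S}(2S+1)\Big[e^{-i\hbar\tr Q/24}
\big\langle e^{i\hbar j^2\,\bn\cdot Q\bn/2}\big\rangle
+O\big(\lambda^2(1+\hbar j^2)^2\big)\Big].
\label{sphere}
\end{equation}
In particular, at fixed $S$,
\begin{equation}
\cM_S=\epsilon^{2S}(2S+1)\Big[1+\frac{i\hbar}6S(S+1)\tr Q\Big]+O(\hbar^2).
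\label{trQ}
\end{equation}
If $Q$ has distinct eigenvalues, the return map of (\ref{eom}) has exactly
six fixed points near $\gamma$ for small $\lambda>0$. The corresponding
leading terms in (\ref{main}) are each of order $1/\lambda$, and their sum
differs from $g_{S,\gamma}$ by $O(\lambda^{-1}/\hbar j^2)$. As
$\hbar j^2\to0$, this sum is too large by a factor of order $1/\hbar j^2$.}

To prove this, note that $\nabla_{\bmu}\Phi=-\bX$ vanishes at $\bmu=0$.
Hence $\Phi=W_\gamma+O(|\bmu|^2)$ and $\beta=\partial_\tau\Phi=O(|\bmu|^2)$.
By (\ref{xi}), $\bL'=\bmu+O(|\bmu|^2)$. To first order, the critical
trajectory is therefore the closed orbit used in (\ref{Q}), and varying the
equation for $u$ gives $\bX=-Q\bmu$. So $Q$ is the Hessian of $\Phi$. A
change of base point conjugates $u(T)$ and replaces $Q$ by
$Q_\tau=R(\tau)QR(\tau)^{-1}$, which leaves the sphere average unchanged.

In (\ref{unif}) we keep the quadratic part of $\Phi$ in the exponent and
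expand the rest. The linear term of $\tilde a$ and the cubic term of $\Phi$
are odd in $\bn$ and average to zero. The remainder is
$O(\lambda^2+\lambda^4/\hbar+\lambda^6/\hbar^2)$. Division by the case $S=0$
removes $\int\tilde a(\tau,0;\hbar)\,d\tau$. With
$\langle\bn\cdot Q\bn\rangle=\tr Q/3$, this gives (\ref{sphere}) and
(\ref{trQ}).

For the last part, write $(\Phi-W_\gamma)/\hbar=\hbar j^2\psi$. The function
$\psi$ is smooth in $\lambda$ and equals $\frac12\bn\cdot Q_\tau\bn$ at
$\lambda=0$. For small $\lambda$ it therefore has six nondegenerate critical
points on the sphere, close to the unit eigenvectors of $Q_\tau$.
Stationarity in $\bn$ is equivalent to $\bL=\bL'$, so by (\ref{beta}) these
are the periodic points. Stationary phase with the large parameter
$\hbar j^2$ gives terms of size $j/\hbar j^2=1/\lambda$ and the stated
error, and Step 2 identifies the terms. As $\hbar j^2\to0$, the maxima,
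saddles and minima of $\psi$ carry the relative phases $-i$, $1$ and $i$, so
nothing cancels the saddles. The sum is then of exact order $1/\lambda$,
whereas $g_{S,\gamma}$ is of order $j$ by (\ref{sphere}). This completes the
proof.

Averages like the one in (\ref{sphere}) are familiar from trace formulae for
broken symmetries \cite{creagh}. Here the degenerate family is the Bloch
sphere, and it is split by the back reaction.

\Ad{iv} \emph{Let $\bC=\kappa\bC_1+\bC_2$, with fixed $\bC_1,\bC_2$ and
$1\le\kappa\le\hbar^{\delta-1/2}$ for some $\delta>0$, and put
$h=\hbar\kappa^2$. Restrict $\kappa$ to values for which
$\sin(\theta/2)\ge c>0$ on $\gamma$. Then, uniformly while $hj$ is below a
small constant, (\ref{ren}) holds with the errors $O(h)$ and $O(h^2j)$. For
$S=1/2$ both orders are optimal, and both formulae can fail at fixed $h>0$.}

We rescale the problem so that $h$ becomes Planck's constant. Since
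$h\le\hbar^{2\delta}$, errors $O(h^\infty)$ are $O(\hbar^\infty)$. Put
$\bm\ell=\kappa^2\bL$, and let $f_1$ cut off at a small fixed $|\bm\ell|$.
Split $b(z)w(t)$ into $O(\kappa^{2d+1})$ cells of size $1/\kappa$, with
centers $(z_*,t_*)$. For one cell, let $z_*(t)$, $u_*(t)$ and $R_*(t)$
describe the motion from $z_*$ at $\bL=0$.

We pass to the co-moving frame by a phase-space translation along $z_*(t)$,
a left translation along $u_*(t)$ and a scalar phase. We then set
$\zeta=\kappa(z-z_*(t))$. These operations are exact and unitary. They lead
to a Schr\"odinger equation with Planck's constant $h$ and the symbol
\begin{equation}
\kappa^2\big[H_0(z_*+\zeta/\kappa)-H_0(z_*)\big]
-\kappa\,\zeta\cdot\nabla H_0(z_*)
+\big[\bC(z_*+\zeta/\kappa)-\bC(z_*)\big]\cdot R_*\bm\ell ,
\end{equation}
where $z_*=z_*(t)$. On compact sets, all its derivatives in $\zeta$ and
$\bm\ell$ are bounded uniformly in $\kappa$, $t$ and the cell. By energy
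conservation and Gronwall's inequality, its flow keeps the cell in a fixed
compact set. The WKB construction of (\ref{fio}) uses only these bounds, so
(\ref{fio}) holds uniformly with $h$ in place of $\hbar$.

The derivatives of the symbol, of $\kappa z_*(t)$ and of $u_*(t)$ with
respect to $s=\kappa(t-t_*)$ are bounded as well. Each cell therefore gives
$1/\kappa$ times an integral of the form (\ref{master}) in the scaled
variables, the factor coming from $dt=ds/\kappa$. The gradient of the scaled
$\Psi_0$ has the components $\kappa(E-\cH)$, $\kappa(p-p')$, $\kappa(q'-q)$,
$\kappa^2\bxi$ and $\bY$, and their derivatives are uniformly bounded.

Integration by parts shows that a cell contributes $O(h^\infty)$ unless
$|z_*(t_*)-z_*|+|H_0(z_*)-E|=O(1/\kappa)$. As $\gamma$ is nondegenerate,
this leaves $O(\kappa)$ cells along $\gamma$, which compensates the factor
$1/\kappa$. In these cells the transverse Hessian of Step 3 is, after the
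column operation (a), block triangular with bounded entries. Its diagonal
blocks are the identity, $B$, and the $\kappa$-independent spinless block.
The condition $\sin(\theta/2)\ge c$ bounds $B^{-1}$ and $1/|\bX|$. Step 3
and point $ii$ thus apply uniformly, with $(\hbar,\mu)$ replaced by
$(h,\kappa^2\mu)$. The identification of the leading terms in Step 2 is
algebraic and holds for each $\kappa$. This proves the estimates.

For optimality, take $d=1$, $H_0=(p^2+q^2)/2$, $\bC=(0,0,\frac14+\kappa q)$,
$T=2\pi$ and $0<h<\frac14$. The levels are
$\hbar(k+\frac12+\frac m4-\frac h2m^2)$, with $k=0,1,\dots$ and
$m=\pm\frac12$. Poisson summation gives
\[
\cM_{1/2}=\sqrt2\,e^{i\pi h/4}+O(\hbar^\infty).
\]
Classically $L_z=\mu$ is conserved, and the spin turns about the $z$ axis by
$\theta=2\pi(\frac14-\kappa^2\mu)\in(0,\pi)$. Only the two polar orbits are
periodic. They are nondegenerate, with
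$W=2\pi(E-\frac\mu4+\frac12\kappa^2\mu^2)$ and $A=1/[2\sin(\theta/2)]$.
Equation (\ref{G}) gives
\begin{equation}
\frac{G(\hbar)}{g_{0,\gamma}}=\sqrt2\,e^{i\pi h}\,\frac{\cos\pi h}{\cos2\pi h},
\qquad
\frac{G(\hbar)}{G(\hbar/2)}=\sqrt2\,e^{i\pi h/4}\,\frac{\cos^2\pi h}{\cos2\pi h}.
\end{equation}
The errors are of exact order $h$ and $h^2$, and they persist as $\hbar\to0$
at fixed $h$. The variant with spin length $\hbar S$ and the Solari-Kochetov
phase fails too, since it has the modulus $\sqrt2\cos(\pi h/2)/\cos\pi h$.
The coupled-orbit formula is therefore not asymptotically correct at finite
spin for arbitrary coupling.

\medskip
We close with the two systems named in \cite{reply}. The Rashba dot has
$H_0=\frac12(p_x^2+p_y^2+\omega_x^2x^2+\omega_y^2y^2)$ and
$\bC=\alpha(-p_y,p_x,0)$, where $\alpha$ is twice the coupling constant of
\cite{plet}. Consider the $r$-fold libration
$x=(\sqrt{2E}/\omega_x)\sin\omega_xt$, with $T=2\pi r/\omega_x$. Put
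$\nu=\omega_y/\omega_x$ and $\rho=\alpha\sqrt{2E}/\omega_x$, and assume
$r\nu\notin\mathbb Z$. Then $R(t)$ is the rotation about the $y$ axis by
$\alpha x(t)$, so $u(T)=1$ and the BK factor is just $2S+1$.

To first order in $\bmu$ we have $L_y=\mu_y$,
$L_x=\mu_x\cos\alpha x+\mu_z\sin\alpha x$, and
\[
\delta T=0,\qquad \int_0^T\delta p_x\,dt=-\alpha\mu_yT,\qquad
\delta\ddot p_y+\omega_y^2\,\delta p_y=\alpha\,\omega_y^2L_x .
\]
Equation (\ref{Q}) reads
$\bmu\cdot Q\bmu=\alpha\int_0^T(L_x\delta p_y-L_y\delta p_x)\,dt$. With
$e^{i\alpha x}=\sum_kJ_k(\rho)e^{ik\omega_xt}$ we obtain
\begin{equation}
Q=\alpha^2T\operatorname{diag}(\Sigma_{\rm even},\,1,\,\Sigma_{\rm odd}),
\qquad
\Sigma_{\rm even/odd}=\sum_{k\ {\rm even/odd}}
\frac{\nu^2J_k^2(\rho)}{\nu^2-k^2},
\end{equation}
where $k$ takes both signs. The eigenvalues are distinct for small
$\rho\ne0$, and by analyticity for all but isolated $\rho$. Each of the two
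primitive librations then splits into six orbits: two with frozen spin, and
four whose spin rotates near a plane. This is the pattern of the twelve
orbits found numerically in \cite{plet}. The sum rule
$\sum_kJ_k^2/(\nu+k)=\pi J_\nu J_{-\nu}/\sin\pi\nu$ \cite{newb} and
Eq.~(\ref{trQ}) give the leading spin-orbit effect in closed form:
\begin{equation}
\cM_{1/2}=2+\frac{i\hbar\alpha^2T}4
\Big[1+\frac{\pi\nu}{\sin\pi\nu}J_\nu(\rho)J_{-\nu}(\rho)\Big]+O(\hbar^2).
\end{equation}
The numerical example of \cite{plet} has $\hbar\alpha^2T\approx7$ for this
libration. It lies outside the range of our estimates, which neither confirm
nor contradict the agreement reported there.

The electron gas with Rashba coupling in a magnetic field reduces, without
the Zeeman term, to $H_0=(q^2+p^2)/2$ and $\bC=\alpha(q,-p,0)$ \cite{cham}.
It provides an independent check of (\ref{corr}). The quantity $K=H_0+L_z$
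is conserved, and in the frame rotating with $\bC$ we have
$\cH=K-L_z+\alpha\sqrt{2(K-L_z)}\,L_x$. Put $\varpi=\sqrt{1+2\alpha^2E}$,
and let $m$ be the action variable of the precession. Averaging the term
quadratic in $\bL$ gives
\[
K=E-\varpi m+\alpha^2m^2-\frac{\alpha^2(3m^2-\lambda^2)}{2\varpi^2}
+O(\lambda^3).
\]
The primitive periodic orbits have $m=\mu=\pm\lambda$. Their action is
$2\pi(K-\mu)$, their period is $2\pi\partial_EK$, and their stability angle
is $-2\pi\partial_mK$. Hence
\[
\theta=2\pi(\varpi+1),\qquad W''=4\pi\alpha^2(1-\varpi^{-2}),\qquad
\frac{A'}A=-\frac{\alpha^2}\varpi-\pi\alpha^2(3\varpi^{-2}-2)\cot\frac\theta2 .
\]
We need not reduce $\theta$ to $[0,2\pi]$, since (\ref{corr}) is invariant
under $\theta\to\theta+4\pi$ and under $(\theta,\mu)\to(-\theta,-\mu)$. For
$\varpi\notin\mathbb Z$ it yields
\begin{equation}
\cM_{1/2}=-(2+i\pi\hbar\alpha^2)\cos\pi\varpi
-\frac{i\hbar\alpha^2}\varpi\sin\pi\varpi+O(\hbar^2).
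\label{landau}
\end{equation}
The exact levels are $E=\hbar k\pm\frac\hbar2\sqrt{1+2\alpha^2\hbar k}$, so
that
$\hbar k_\pm(E)=E\mp\frac\hbar2\varpi+\frac14\hbar^2\alpha^2+O(\hbar^3)$.
Poisson summation gives
$\cM_{1/2}=-\sum_\pm\hbar\,(dk_\pm/dE)\,e^{2\pi ik_\pm}$, which reproduces
(\ref{landau}), including both terms of order $\hbar$ that the BK formula
omits.

\begin{thebibliography}{99}
\bibitem{plet} M. Pletyukhov, Ch. Amann, M. Mehta and M. Brack,
Phys. Rev. Lett. \textbf{89}, 116601 (2002).
\bibitem{bgk} J. Bolte, R. Glaser and S. Keppeler, arXiv:nlin/0208031.
\bibitem{reply} M. Pletyukhov, Ch. Amann, M. Mehta and M. Brack,
arXiv:nlin/0209028.
\bibitem{boke} J. Bolte and S. Keppeler, Phys. Rev. Lett. \textbf{81}, 1987
(1998); Ann. Phys. (N.Y.) \textbf{274}, 125 (1999).
\bibitem{blat} V. Blatzios, C. H. Joyner, S. M\"uller and M. Sieber,
arXiv:2411.12403.
\bibitem{gu} V. Guillemin and A. Uribe, J. Differential Geom. \textbf{32},
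315 (1990); M. E. Taylor and A. Uribe, J. Funct. Anal. \textbf{110}, 1 (1992).
\bibitem{oleg} O. Zaitsev, arXiv:nlin/0208047.
\bibitem{ston} M. Stone, K.-S. Park and A. Garg, J. Math. Phys. \textbf{41},
8025 (2000).
\bibitem{pz} M. Pletyukhov and O. Zaitsev, arXiv:nlin/0302011, Secs. 4.3
and 4.4.
\bibitem{schu} L. Schulman, Phys. Rev. \textbf{176}, 1558 (1968).
\bibitem{glt} O. Gat, M. Lein and S. Teufel, arXiv:1307.8068.
\bibitem{cl} M. Ceki\'c and T. Lefeuvre, arXiv:2405.14846.
\bibitem{ds} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in
the Semi-Classical Limit} (Cambridge University Press, 1999), Chaps. 7--9.
\bibitem{fio} J. J. Duistermaat and L. H\"ormander, Acta Math. \textbf{128},
183 (1972); E. Meinrenken, Rep. Math. Phys. \textbf{31}, 279 (1992);
V. Guillemin and S. Sternberg, \emph{Semi-Classical Analysis}
(International Press, 2013).
\bibitem{aa} Y. Aharonov and J. Anandan, Phys. Rev. Lett. \textbf{58}, 1593
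(1987).
\bibitem{hor} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I} (Springer, 1983), Sec. 7.7.
\bibitem{creagh} S. C. Creagh, Ann. Phys. (N.Y.) \textbf{248}, 60 (1996);
M. Brack, P. Meier and K. Tanaka, arXiv:chao-dyn/9807040.
\bibitem{newb} B. S. Newberger, J. Math. Phys. \textbf{23}, 1278 (1982).
\bibitem{cham} Ch. Amann and M. Brack, arXiv:nlin/0202028.
\end{thebibliography}
\end{document}
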